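\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\state}{\mathit{state}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\out}{\mathit{out}}
\newcommand{\head}{\mathit{head}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Multiple string matching for every word length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a dictionary of $d$ patterns of total length $m$ can be
matched against a packed text of length $n$ over an alphabet of size $\sigma$,
on a RAM with arbitrary word length $w$. The known worst-case speedups over the
Aho--Corasick automaton are limited by the length of the shortest pattern or by
the logarithm of the space used, however long the words are. We show that both
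limits disappear once the text is sufficiently longer than the dictionary.

Our first algorithm is deterministic, uses linear space and accepts patterns of
any length. It processes $\Omega(\sqrt{w/\log w})$ bits of text per unit of
time, and $\Omega(w/(\log m\log w))$ bits when that is larger. Our second
algorithm is Monte Carlo. It reaches the optimal time $O(n\log\sigma/w+\occ)$
as soon as the patterns have polylogarithmic length, for every $w$. Here $\occ$
is the number of occurrences. In comparable space, the optimal time was
previously known for patterns occupying $\log d+\log w$ whole words.
\end{abstract}

\section{Introduction}

In multiple string matching we preprocess a dictionary of $d$ patterns of total
length $m$, and must then list their $\occ$ occurrences in a text of length
$n$. The Aho--Corasick automaton~\cite{AC75} (AC for short) does so in time
$O(n+\occ)$ with $O(m)$ words. A packed text occupies only $n\log\sigma/w$
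words, so the natural target is $O(n\log\sigma/w+\occ)$. For one pattern the
text can be scanned within this bound~\cite{BK14}. Scanning it once per pattern
costs a factor $d$, and three other approaches are known.

\begin{enumerate}
\item Tabulation~\cite{F02,Bi09,B12} reads several characters per step. The
number of bits read per step is at most logarithmic in the size of the tables.
\item If every pattern has at least $y$ characters, Belazzougui~\cite{B12}
obtains linear space and time
\begin{equation}\label{eq:old}
O\Bigl(n\Bigl(\frac{\log d+\log y+\log\log m}{y}+\frac{\log\sigma}{w}\Bigr)
+\occ\Bigr).
\end{equation}
This is optimal when $y\log\sigma\ge(\log d+\log w)\,w$.
\item For $w=\Theta(\log n)$, the indexes of Kempa and Kociumaka~\cite{KK23}
decide whether one of $O(n/\log n)$ binary patterns of length $O(\log n)$
occurs in time $O(n/\sqrt{\log n})$. This is the best bound reported
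in~\cite{KK26}. Improving it is a prerequisite for faster algorithms for many
other problems~\cite{KK25}.
\end{enumerate}

For a fixed input and a fixed number of table entries, none of the three keeps
improving as $w$ grows. Bille~\cite{Bi09} asked for a speedup proportional to
$w$ in linear space, and for an extension of packed matching to several
patterns. Belazzougui~\cite{B12} asked whether any speedup is possible with
neither long patterns nor extra space. We prove the following for texts that
are longer than the dictionary by a factor polynomial in $w$.

\begin{enumerate}
\item Every dictionary can be matched deterministically, in linear space, at a
rate of $\Omega(\max\{\sqrt{w/\log w},\ w/(\log m\log w)\})$ bits per unit of
time. This answers Belazzougui's question for such texts.
\item If the patterns have polylogarithmic length, the optimal time is attained
with high probability, for every $w$. The space is linear once the patterns
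exceed a larger polylogarithmic length. This answers both of Bille's questions
for such texts and patterns.
\end{enumerate}

The first term of~\eqref{eq:old} pays for one rectangle stabbing query per
block of text. Asked one at a time, such queries have superconstant
cost~\cite{P11} in general, and always cost at least one step. We instead run
$m$ copies of the automaton on different parts of the text and answer their
queries together, at a cost that can be far below one step each. For the second
result we also reduce every block to a short summary. Finding the summary takes
a binary search, but each round discards half of what remains of the block. All
rounds together therefore handle the text only a constant number of times.

We rely on several earlier ideas. The numbering of the states, and the view of
transitions and occurrences as stabbing problems, come from~\cite{B10,B12}.
Packed sorting is developed in~\cite{AH97,AHNR98}. The square root arises from
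balancing random access against passes over short packed records, as in the work
of Chan and P\u{a}tra\c{s}cu~\cite{CP10} and in wavelet tree
construction~\cite{BGKS15,MNV16}. Replacing parts of keys by packed signatures
is used for integer sorting in~\cite{AHNR98,BBN14}. Our encoding of rectangles
as patterns is the reduction from String Nesting in~\cite{KK25}.

The results have two limitations. They give nothing new when the text is
shorter than the dictionary. They also do not break the $n/\sqrt{\log n}$ bound
above: for short patterns and $w=\Theta(\log n)$, our rate is lower than that
of~\cite{KK23} by a factor $\sqrt{\log w}$.

\section{Outline of the results}

\subsection{Problem definition, notation and preliminaries}

We write $\log x$ for $\max\{1,\lceil\log_2x\rceil\}$. Each character takes
$b=\log\sigma$ bits. The dictionary $S$ has $d$ distinct nonempty patterns, the
shortest of length $y$. The number $m$ is an upper bound on their total length,
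increased if necessary so that $m\ge\max\{\sigma,w\}$. The number $N$ is an
upper bound on $n+m$, and $w=\Omega(\log N)$.

The machine has the usual unit-cost instructions, including multiplication and
division. The text is read-only, and occurrences are written to an output
stream in any order. Space bounds include the working memory of a query. The
data structures can be built in expected polynomial time, which is not counted
in the query time.

The rate of our algorithms is
\[
s(\lambda)=\max\Bigl\{\sqrt{\frac{w}{\log w}},\ \frac{w}{\lambda\log w}\Bigr\},
\]
where $\lambda$ will be $\log m$ or $\log N$. In both cases
$\log w\le\lambda=O(w)$ and $b\le\lambda$.

\subsection{Results}

\begin{theorem}\label{th:any}
Every dictionary has a data structure of $O(m)$ words that deterministically
reports all occurrences in a text of length $n$ in time
\[
O\Bigl(\frac{n\log\sigma}{s(\log m)}+m\log m+\occ\Bigr).
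\]
\end{theorem}

The rate can be made independent of $m$.

\begin{corollary}\label{co:d}
In the same space, the query time can be made
\[
O\Bigl(n\,\frac{(\log d+\log w+\log\sigma)\log w\log\sigma}{w}
+m\log m+\occ\Bigr).
\]
\end{corollary}

For constant $\sigma$ and long texts, this is within a factor $\log w$ of the
bound that~\cite{B12} obtains when every pattern fills a word. Here there is no
condition on the lengths. Our second theorem takes advantage of longer
patterns.

\begin{theorem}\label{th:long}
Fix $N$ and a constant $\gamma>0$. Every dictionary has a randomized data
structure of $O(m+d\log^{12}N)$ words with the following property. For each
text with $n+m\le N$, with probability at least $1-N^{-\gamma}$, it reports
exactly the occurrences of the patterns in time
\[
O\Bigl(n\Bigl(\frac{\log N\log\log N}{y\cdot s(\log N)}
+\frac{\log\sigma}{w}\Bigr)+m\log N+d\log^{12}N+\occ\Bigr).
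\]
\end{theorem}

The cost per $y$ characters, which is logarithmic in~\eqref{eq:old}, is now
divided by $s(\log N)$. Hence the length needed for optimal time no longer
grows linearly with $w$.

\begin{corollary}\label{co:opt}
Suppose that the text occupies at least $m\log N+d\log^{12}N$ words. The query
time of Theorem~\ref{th:long} is $O(n\log\sigma/w+\occ)$ in each of these
cases:
\begin{enumerate}
\item $w$ is arbitrary and $y\log\sigma\ge\log^2N\,\log\log N\,\log w$;
\item $w=\Theta(\log N)$ and $y\log\sigma\ge(\log N\log\log N)^{3/2}$.
\end{enumerate}
If $y\ge\log^{12}N$, the time is optimal and the space is $O(m)$ words for
every $w$.
\end{corollary}

In the second case, \eqref{eq:old} needs patterns of $\Omega(\log^2N)$ bits
when $d=N^{\Omega(1)}$.

\section{Components}

\subsection{Bit parallel processing of arrays}

A \emph{packed array} stores records of equal width side by side. Boolean
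operations, additions, comparisons and conditional assignments can be applied
to all records at $O(1)$ cost per word. We call these operations
\emph{fieldwise}. The set bits of an array can be listed in $O(1)$ time per
word and per bit~\cite{FW93}. Constant masks are stored with the data
structure. The next lemma is standard.

\begin{lemma}\label{le:packed}
Consider $K$ packed records of $f$ bits, where $f=\Omega(\log w)$ and $f=O(w)$.
Each of the following takes time $O((1+Kf/w)\log w)$:
\begin{enumerate}
\item computing all prefix products under an associative fieldwise operation
(a \emph{scan});
\item stably partitioning the records according to one bit;
\item converting the array to or from a smaller record width.
\end{enumerate}
\end{lemma}

\begin{proof}
A scan inside a word takes $\log w$ doubling steps. The product of the previous
words is then copied to all fields and combined with them.

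For a partition, it suffices to compact the selected records inside each word
and append them to the output, once for each value of the bit. A scan gives the
number $z_i$ of unselected records before record $i$. In round $r=0,1,\dots$ we
move back by $2^r$ places the selected records for which bit $r$ of $z_i$ is
set. For selected $i<j$ we have $0\le z_j-z_i<j-i$, and so
\[
(z_j\bmod2^r)-(z_i\bmod2^r)\le z_j-z_i<j-i .
\]
Thus records never collide or change order.

To narrow the records of a word, close the gaps inside pairs, then inside
groups of four, and so on, with fixed masks. Widening reverses these steps.
\end{proof}

Given $\lambda$, we use throughout the three quantities
\[
L=\min\Bigl\{\lambda,\sqrt{\frac{w}{\log w}}\Bigr\},\qquad
c=\frac{L^2\log w}{w},\qquad s=s(\lambda)=\frac Lc .
\]
We have $L=\Omega(\log w)$ and $c\le1$. If $c<1$ then $L=\lambda$. If $c=1$
then $s=L\le\lambda$.

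A \emph{wide record} has $O(\lambda)$ bits. Arrays of wide records are packed
when $c<1$, and use $O(1)$ words per record when $c=1$. A \emph{step table} of
size $M$ is a function on $O(\lambda)$-bit keys, with $O(\lambda)$-bit values,
that is constant on each of $M$ intervals partitioning the keys. It is stored
as the list of left endpoints and values. The next lemma shows that $c$ is the
cost of one table lookup in a batch.

\begin{lemma}\label{le:lookup}
Let $K\ge w$, and suppose that $c<1$ or $\lambda=O(\log K)$. In time $O(Kc)$ we
can stably sort $K$ wide records, or evaluate a step table of size $O(K)$ on
$K$ keys.
\end{lemma}

\begin{proof}
If $c=1$, use radix sort in base $K$. Otherwise make one stable partition per
key bit, in total time $O(\lambda\cdot(K\lambda/w)\log w)=O(Kc)$.

To evaluate a table, number the keys and sort them together with the endpoints,
placing endpoints first in case of ties. A scan gives every key the value of
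the last endpoint before it. Sorting by number restores the original order.
\end{proof}

\subsection{Data structure components}

Very long patterns are left to the earlier result~\eqref{eq:old}. Since
$d,y\le m$, it has the following consequence.

\begin{lemma}[{\cite[Theorem 1]{B12}}]\label{le:old}
A dictionary whose patterns all have at least $\ell$ characters has a data
structure of $O(m\log m)$ bits with deterministic query time
$O((1+n/\ell)\log m+nb/w+\occ)$.
\end{lemma}

Let $\PP$ be the set of prefixes of the patterns, including the empty string.
These are the states of the AC automaton. As in~\cite{B10}, we number them in
the lexicographic order of their reversals, and identify a state with its
number. For $u\in\PP$, the states having $u$ as a suffix form an interval
$J(u)$. For a string $X$, let $\state(X)$ be the longest suffix of $X$ that
lies in $\PP$.

\begin{lemma}\label{le:state}
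Let $q=\state(X)$, let $v$ be a string and let $z\in\PP$. If $|z|<|v|$, then
$z$ is a suffix of $Xv$ if and only if it is a suffix of $v$. If $|z|\ge|v|$,
then $z$ is a suffix of $Xv$ if and only if $z=uv$ with $u\in\PP$ and
$q\in J(u)$.
\end{lemma}

\begin{proof}
The first case is immediate. In the second, $z=uv$ implies $u\in\PP$. An
element of $\PP$ is a suffix of $X$ exactly when it is a suffix of the longest
such element, which is $q$.
\end{proof}

\section{Multiple string matching for arbitrary pattern lengths}

\subsection{Overview}

We prove Theorem~\ref{th:any}, with $\lambda=\log m$. If $b>L$, then $c=1$ and
$b>s$, and the AC automaton with perfect hashing~\cite{FKS84} already meets the
bound. So assume $b\le L$, and let $k=\lfloor L/b\rfloor$. Then
$L/2\le kb\le L$.

We cut the text into blocks of $k$ characters, padding the last one. Our goal
is to spend $O(c)$ time per block, since $cn/k=O(nb/s)$. We first find the
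state at the start of every block. We then find the occurrences that end inside
the block.

Let $D$ be the least power of two that is at least $\lambda/c$. By
Lemma~\ref{le:old}, the patterns longer than $Dk$ can be matched in time
\begin{equation}\label{eq:verylong}
O(cn/k+nb/w+\lambda+\occ).
\end{equation}
From now on $S$ and $\PP$ refer to the remaining patterns.

\subsection{The data structure}

There are at most $2^{kb+1}=O(m)$ strings of at most $k$ characters. We store
the following components.

\begin{enumerate}
\item The table $\nxt(x,q)=\state(qx)$, for $|x|=k$. Keys are ordered by $x$
and then by $q$. By Lemma~\ref{le:state}, for fixed $x$ the value changes only
at endpoints of the intervals $J(u)$ with $ux\in\PP$. Each element of $\PP$
contributes at most one interval overall, so this is a step table of size
$O(m)$.

\item The table $\out(v,q)$, for $1\le|v|\le k$. It gives the longest pattern
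that is a suffix of $qv$, or $\bot$ if there is none. For fixed $v$ the value
changes only at endpoints of the intervals $J(u)$ with $uv\in S$. A pattern $P$
contributes at most $|P|$ intervals overall, so this step table also has size
$O(m)$.

\item A list of \emph{markers}. For each $v$ as above, write
$A_v=\{q:\out(v,q)\ne\bot\}$ as a union of maximal intervals $[\alpha,\beta)$.
Each of them gives two markers, $(\alpha,v)$ and $(\beta,v)$. There are $O(m)$
markers.

\item For each pattern, a link to its longest proper suffix in $S$, if any.
\end{enumerate}

\subsection{Simulating transitions}

The next lemma is stated for a general block length, because
Section~\ref{sec:long} uses it too. A \emph{letter} is a wide record that
represents a block. In this section the letter is the block itself.

\begin{lemma}\label{le:run}
Suppose that $c<1$ or $\lambda=O(\log m)$. Let blocks have $k$ characters and
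patterns at most $Dk$ characters. Suppose that the state after a block is
obtained from its letter and the preceding state by one step table of size
$O(m)$ and $O(1)$ fieldwise operations.

Given the letters, we can list the pairs (state before the block, letter) for
all blocks, in arrays of $m$ pairs. This takes time $O(cn/k+m\lambda)$ and
$O(m)$ words. If $c<1$, the pairs can be listed in text order.
\end{lemma}

\begin{proof}
We process the blocks in batches of $mD$, completing the last batch with dummy
letters. A batch consists of $m$ chunks of $D$ blocks. Each chunk has its own
copy of the automaton, which starts in the empty state $D$ blocks before the
chunk. No state is longer than $Dk$ characters, so the copy is in the correct
state when it enters its chunk. For the first chunk of the text, we simply set
the state to empty at that moment.

The copies advance together for $2D$ rounds. A round evaluates the table on $m$
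keys, in time $O(mc)$ by Lemma~\ref{le:lookup}. Each of the last $D$ rounds
supplies one array of pairs. The text position of a pair is determined by the
batch, the round and the chunk number.

It remains to fetch the $m$ letters of each round. If $c=1$, we read them one
by one from the input. If $c<1$, we number the $(m+1)D$ letters used by the
batch and sort them stably by their number modulo $D$. The letters of each
round are then consecutive. This takes time $O(mDc)$ and
$O(mD\lambda/w)=O(m)$ words, because $D=O(w/(\lambda\log w))$. One more sort of
the same size puts the pairs of the batch in text order.

A batch costs $O(mDc)=O(m\lambda)$, and there are $O(1+n/(kmD))$ batches.
\end{proof}

\subsection{Identifying matching occurrences}

The \emph{mask} of a pair $(q,x)$ is the $k$-bit string whose bit $t$ is set
when $q\in A_{x[1..t]}$. By Lemma~\ref{le:state}, this happens exactly when
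some pattern ends at the $t$-th character of the block. Looking up each bit
separately would cost $kc$ per block. The next lemma obtains all $k$ bits for
the price of one lookup.

\begin{lemma}\label{le:mask}
The masks of $m$ pairs can be computed in time $O(mc)$.
\end{lemma}

\begin{proof}
Sort the pairs and the markers together by their first component, placing
markers first in case of ties. Call the resulting array $R$. The order of $R$
now carries all that we need to know about the states.

From $R$, build a packed array of short records, in the same order. The record
of a pair $(q,x)$ holds the string $x$, the length $0$ and room for the mask.
The record of a marker $(\alpha,v)$ holds $v$, padded to $k$ characters, and
the length $|v|$. These records have $O(L)$ bits. Building them takes time
$O(mc)$, record by record if $c=1$ and by Lemma~\ref{le:packed} otherwise.

For $t=1,\dots,k$, stably partition the short records on each of the $b$ bits
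of their $t$-th character. After step $t$, the records with the same first $t$
characters form a contiguous group, and inside a group they are in the order of
$R$. Call a marker \emph{active} if its length is $t$. The active markers in
the group of a string $v$ are exactly the markers of $A_v$, so every group has
an even number of them.

Consider a pair $(q,x)$ and let $v=x[1..t]$. The number of active markers
before it has the same parity as the number of endpoints of $A_v$ that are at
most $q$. That number is odd exactly when $q\in A_v$. One scan with exclusive
or therefore gives bit $t$ of every mask.

We make $O(kb)=O(L)$ partitions and scans. Since $m\ge w$, each costs
$O((mL/w)\log w)$, for a total of $O(mc)$.

The partitions amount to a stable radix sort on the padded string. We apply the
same stable sort to $R$ by Lemma~\ref{le:lookup}. The two arrays are then in
the same order, and we attach each mask to its pair. Having numbered the pairs
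at the start, we restore their order with a last sort.
\end{proof}

We clear the masks of dummy pairs. For every remaining set bit $t$ of a pair
$(q,x)$, we append the key $(x[1..t],q)$ and its text position to an unpacked
buffer. Whenever the buffer has $m$ entries, and once at the end, we radix sort
it and merge it with the table $\out$ in time $O(m)$. Each entry yields the
longest pattern ending at its position, and the links yield the other patterns
ending there. Occurrences that end in the padding are discarded.

\subsection{Analysis}

\paragraph{Correctness}
Lemma~\ref{le:run} supplies the true state before every block exactly once.
Lemma~\ref{le:mask} selects exactly the positions at which a pattern ends. The
patterns ending at one position are suffixes of the longest of them, so the
links list each of them once.

\paragraph{Running time}
States and masks cost $O(cn/k+m\lambda)$. Every buffer entry produces an
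occurrence, and at most $dk\le m\lambda$ occurrences end in the padding. So
reporting costs $O(m\lambda+\occ)$. Adding~\eqref{eq:verylong} gives
$O(nb/s+m\log m+\occ)$.

\paragraph{Space usage}
The tables, the arrays of a batch and the buffer take $O(m)$ words each. This
proves Theorem~\ref{th:any}.

\subsection{Consequences}

To obtain Corollary~\ref{co:d}, match the patterns longer than $w^2$ by
Lemma~\ref{le:old}, in time $O(nb/w+\log m+\occ)$. The others have total length
at most $dw^2$. Apply Theorem~\ref{th:any} to them with $m$ replaced by
$\min\{m,\max\{dw^2,\sigma\}\}$, whose logarithm is
$O(\log d+\log w+\log\sigma)$.

\section{Multiple string matching in optimal time}\label{sec:long}

\subsection{Overview}

We prove Theorem~\ref{th:long}. Now $\lambda=\log N$, and $L$, $c$, $s$ and $D$
are defined from this value. Put
\[
Q=\frac{\lambda\log\lambda}{s}.
\]
Then $Q\ge c\log\lambda$ and $Qw=\lambda L\log\lambda\log w\le\lambda^4$.

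Let $g$ be the largest power of two that is at most $\min\{y,\lambda^4\}$. We
have $nQ/g=O(nQ/y+n/w)$. It is therefore enough to spend time $O(gb/w+Q)$ on
every $g$ characters, plus $O(m\lambda+d\lambda^{12}+\occ)$ overall.

Cut the text into blocks $B_0,\dots,B_{\lfloor n/g\rfloor}$ of $g$ characters,
padding the last one. Patterns longer than $Dg$ are again left to
Lemma~\ref{le:old}, at a cost of $O(c+gb/w)$ per block. From now on $S$ and
$\PP$ refer to the remaining patterns.

The algorithm has three steps. It replaces every block by a summary of
$O(\lambda)$ bits. It runs the automaton on the summaries. Finally it finds the
occurrences by applying Theorem~\ref{th:any} to a new text with $O(\lambda)$
symbols per block.

\subsection{The data structure}

Choose a prime $p\le N^C$ uniformly at random, for a sufficiently large
constant $C$. Let $F$ be the least number of the form $b2^j$ that is at least
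$2C\lambda+4$, so that $F=\Theta(\lambda)$. If $gb<F$, Theorem~\ref{th:any}
already costs $O(\lambda/s)$ per block. We therefore assume $gb\ge F$.

A \emph{fingerprint}~\cite{KR87} of a string is an $F$-bit integer congruent to
it modulo $p$. We do not need the least residue. We only need the same function
to be applied to the dictionary and to the text.

Define two sets of strings shorter than $g$, each of size $O(dg^2)$.
\begin{itemize}
\item $Z$ consists of all prefixes of those pattern suffixes that are shorter
than $g$. It is numbered in lexicographic order. For $v\in Z$, the elements of
$Z$ having $v$ as a prefix form an interval $I(v)$.
\item $Z'$ consists of all suffixes of those pattern prefixes that are shorter
than $g$.
\end{itemize}
The \emph{summary} of a block $B$ has three parts:
\begin{itemize}
\item its fingerprint $\nu(B)$;
\item the number $\tau(B)$ of its longest prefix in $Z$;
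\item $\head(B)$, its longest suffix in $\PP$ that is shorter than $g$.
\end{itemize}
A string $v\in Z$ is a prefix of $B$ if and only if $\tau(B)\in I(v)$. The
value $\head(B)$ is a function of the longest suffix of $B$ in $Z'$, and we
store that function as a table. The other tables are described with the steps
that use them.

Call $p$ \emph{good} if it does not divide the difference of two distinct
factors of the same length at most $g$, taken from the patterns or the padded
text. There are $N^{O(1)}$ such differences, and each has at most $gb$ prime
divisors. There are $\Omega(N^C/\log N)$ primes to choose from. So $p$ is good
with probability at least $1-N^{-\gamma}$ when $C$ is large enough. We assume
from now on that $p$ is good.

\subsection{Summarizing the blocks}

In this subsection, an array of $K$ fields of width $f$ is a single integer of
$Kf$ bits, and a field may be longer than a word. Shifting, masking, adding and
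multiplying by an $O(\lambda)$-bit constant cost $O(1)$ per word. We cannot
afford Lemma~\ref{le:packed} on the raw text, because of its factor $\log w$.
We avoid it by allowing the fields to be permuted.

\begin{lemma}\label{le:fold}
Let $K\ge w$ be a power of two, and let $f=2^jF$. There is a function $h_f$
from $f$-bit to $F$-bit integers, with $h_f(x)\equiv x\pmod p$, that can be
applied to $K$ fields of width $f$ in time $O(Kf/w)$. The results form an array
of width $F$, in an order that depends only on $K$ and $j$. An array of values
below $2^F$ can be moved between the two layouts, in either direction, in the
same time.
\end{lemma}

\begin{proof}
Suppose that all fields of an array $X$ are below $2^{f/2}$. Then
\[
(X\bmod2^{Kf/2})+2^{f/2}\lfloor X/2^{Kf/2}\rfloor
\]
holds the same $K$ values in fields of width $f/2$, with the two halves of the
array interleaved. We call this a \emph{fold}. It takes time $O(Kf/w)$ and is
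undone by two masks and two shifts.

Let $h_F$ be the identity. For $f\ge2F$, cut $x$ into four quarters, so that
$x=\sum_{i=0}^3x_i2^{if/4}$, and put
\[
x'=\sum_{i=0}^3x_i\,(2^{if/4}\bmod p),\qquad h_f(x)=h_{f/2}(x').
\]
Then $x'\equiv x\pmod p$. Also $x'<4p2^{f/4}\le2^{f/2}$, because
$f/4\ge C\lambda+2$. Four masked multiplications thus compute $x'$ in all
fields without carries between fields, and the array can be folded. Its length
halves at each stage, so the total time is $O(Kf/w)$. Folding or unfolding
alone gives the last claim.
\end{proof}

\begin{lemma}\label{le:summary}
The summaries can be produced in text order in time $O(gb/w+c\log\lambda)$ per
block, plus $O(m\lambda+d\lambda^{12})$ overall, using $O(m+d\lambda^{12})$
words.
\end{lemma}

\begin{proof}
We find the longest prefix of $B$ in $Z$ by binary search. The search maintains
a string $z\in Z$ and a \emph{window} $W$, such that $zW$ is a prefix of $B$
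and $zW\notin Z$. Initially $z$ is empty and $W=B$.

In one round, split $W$ into two halves $x$ and $x'$. If $zx\in Z$, replace
$(z,W)$ by $(zx,x')$. Otherwise replace it by $(z,x)$. Both choices preserve
the invariant. After $O(\log g)$ rounds $W$ is one character, and $z$ is the
answer because $Z$ is closed under taking prefixes.

Each round has its own table. For every $zx\in Z$ with $x$ of the length used
in that round, it maps the number of $z$ and the fingerprint of $x$ to the
number of $zx$. It has at most $|Z|$ entries, and it decides the test correctly
since $p$ is good. The longest suffix in $Z'$ is found symmetrically.

Suppose first that $c=1$. We treat the blocks one at a time, using least
residues as fingerprints and perfect hashing~\cite{FKS84} for the tables. A
round with a window of $f$ bits costs $O(1+f/w)$. The total is
$O(gb/w+\log g)$ per block, and $\log g=O(\log\lambda)$.

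Suppose now that $c<1$. We treat $K$ blocks together, where $K$ is the least
power of two that is at least $\max\{w,|Z|,|Z'|\}$. While the windows have
$f>F$ bits, we keep three aligned arrays of width $f$. They hold the windows,
the numbers of the strings $z$, and the block numbers within the group. A round
proceeds as follows.
\begin{enumerate}
\item Extract the first half of every window and apply $h_f$. Move the numbers
of the strings $z$ to the same layout of width $F$.
\item Evaluate the table of the round by Lemma~\ref{le:lookup}.
\item Move the answers back to the layout of width $f$, and update the numbers
of the strings $z$.
\item Keep the chosen half of every window. If $E$ holds the success bits, one
per field, the required mask is $2^{f/2}E-E$. Fold all three arrays once.
\end{enumerate}
The round costs $O(Kf/w+Kc)$. Once $f\le F$, the windows fit in wide records
and serve as their own fingerprints, so a round costs $O(Kc)$.

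Since $f$ halves in each round, all rounds cost $O(Kgb/w+Kc\log g)$. One
application of Lemma~\ref{le:fold} gives the values $\nu(B)=h_{gb}(B)$, and one
table evaluation gives the values $\head(B)$. Sorting by block number puts each
part of the summaries in text order.

We have $K=O(w+d\lambda^8)$, and so $Kgb/w=O(d\lambda^{12})$. This gives the
space bound and the cost of the last, incomplete group.
\end{proof}

\subsection{Simulating transitions}

Let $q_i$ be the state before block $B_i$. By Lemma~\ref{le:state}, $q_{i+1}$
is the longest $uB_i\in\PP$ with $q_i\in J(u)$. If there is none, it is
$\head(B_i)$. Since $p$ is good, the first alternative is given by a step table
on the key $(\nu(B_i),q_i)$. Each element of $\PP$ contributes at most one
interval, so the table has size $O(m)$.

If $c=1$, we evaluate it block after block with a y-fast trie~\cite{W83}, in
time $O(\log\lambda)$ each. If $c<1$, we apply Lemma~\ref{le:run} with $k=g$,
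using the summaries as letters. In both cases we obtain the pairs
$(q_i,\tau(B_i))$ in text order. The time is $O(Q)$ per block, plus
$O(m\lambda)$ overall.

\subsection{Identifying matching occurrences}

Let $P\in S$ and $0\le t<g$. Since $|P|\ge g$, we can write $P=uv$ with
$|v|=t$. Then $u\in\PP$ and $v\in Z$. The pattern $P$ is a suffix of the first
$ig+t$ characters of the padded text if and only if
\begin{equation}\label{eq:rect}
q_i\in J(u)\quad\text{and}\quad\tau(B_i)\in I(v).
\end{equation}

\begin{lemma}\label{le:stab}
All triples $(i,P,t)$ satisfying~\eqref{eq:rect} can be listed in time
$O(\lambda/s)$ per block and $O(1)$ per triple, plus $O(m\lambda+d\lambda^8)$
overall. The space is $O(m+d\lambda^8)$ words.
\end{lemma}

\begin{proof}
Write the numbers of the states and of the elements of $Z$ with a common length
of $\rho=O(\lambda)$ bits. An interval of $\rho$-bit integers is a disjoint
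union of at most $2\rho$ dyadic intervals. It is thus described by at most
$2\rho$ binary prefixes. A member of the interval begins with exactly one of
these prefixes, and a nonmember with none.

We build a new dictionary over $\{0,1,\#\}$. Write $\overline\alpha$ for the
reversal of $\alpha$. For every pair $(P,t)$, every prefix $\alpha$ describing
$J(u)$ and every prefix $\beta$ describing $I(v)$, it contains the string
$\overline\alpha\#\beta$ with the label $(P,t)$. Equal strings are merged and
keep a list of their labels. The total length is $O(dg\lambda^3)$, so
Theorem~\ref{th:any} applies with a bound $m'=w+O(d\lambda^7)$.

The new text is the concatenation of the strings $\overline{q_i}\#\tau(B_i)$,
packed with two bits per symbol. Two more tables give the encodings of
$\overline{q_i}$ and of $\tau(B_i)$. They are read directly if $c=1$ and by
Lemma~\ref{le:lookup} otherwise. Writing the new text therefore costs $O(c)$
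per block, and $c\le\lambda/s$.

An occurrence of $\overline\alpha\#\beta$ must align its symbol $\#$ with that
of some block $i$. Since $|\alpha|,|\beta|\le\rho$, it occurs there exactly
when $\alpha$ is a prefix of $q_i$ and $\beta$ is a prefix of $\tau(B_i)$.
Hence the label $(P,t)$ is found at block $i$ once if~\eqref{eq:rect} holds,
and never otherwise.

We pass the new text to Theorem~\ref{th:any} in portions of
$\lceil m's\rceil$ blocks. As $\log m'=O(\lambda)$, we have
$s(\log m')=\Omega(s)$. A portion costs $O(m'\lambda)$ plus its output. For a
full portion this is $O(\lambda/s)$ per block.

A portion occupies $O(1+m's\lambda/w)$ words. If $c<1$, this is $O(m')$. If
$c=1$, then $s\le\lambda$ and $w\le\lambda^2\log w\le\lambda^3$, so it is
$O(d\lambda^8)$.
\end{proof}

\subsection{Analysis}

\paragraph{Correctness}
When $p$ is good, the summaries and the states are correct. Every end position
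has a unique form $ig+t$ with $0\le t<g$. By~\eqref{eq:rect} and
Lemma~\ref{le:stab}, each occurrence in the padded text is listed once. We
discard the at most $dg$ occurrences that end in the padding.

\paragraph{Running time}
The three steps cost $O(gb/w+c\log\lambda)$, $O(Q)$ and $O(\lambda/s)$ per
block. Their sum is $O(gb/w+Q)$. The remaining terms add up to
$O(m\lambda+d\lambda^{12}+\occ)$, as required.

\paragraph{Space usage}
Each step consumes its input in text order, one portion at a time. We run the
steps as a pipeline and keep only their current portions, so the total space is
$O(m+d\lambda^{12})$ words. This proves Theorem~\ref{th:long}.

\subsection{Consequences}

The term $nQ/y$ is $O(nb/w)$ as soon as $yb=\Omega(Qw)$, and
$Qw=\lambda L\log\lambda\log w$. The inequality $L\le\lambda$ gives the first
case of Corollary~\ref{co:opt}. For $w=\Theta(\lambda)$ we have
$L=\Theta(\sqrt{\lambda/\log\lambda})$, which gives the second. Finally,
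$y\ge\lambda^{12}$ implies both $y\ge Qw$ and $d\lambda^{12}\le m$.

\section{Conclusion}

On long texts, multiple string matching benefits from long words without large
tables. Every dictionary admits a speedup polynomial in $w$ in linear space,
and patterns of polylogarithmic length admit the full speedup. Two questions
remain open.

\begin{itemize}
\item Can every dictionary be matched at a rate of $w^{1/2+\varepsilon}$ bits
per step in linear space, for some $\varepsilon>0$? By Theorem~\ref{th:any},
this holds on long texts when $w\ge\log^{2+\delta}m$ for a fixed $\delta>0$.
The case $w=\Theta(\log m)$ is closely related to the barrier studied
in~\cite{KK25}.
\item Can Corollary~\ref{co:opt} be made deterministic? Randomness enters only
through the fingerprints, which let us compare a block with the dictionary
without sorting the block itself.
\end{itemize}

\end{document}
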